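# Unit-demand pricing has an efficient PTAS but no FPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study revenue-optimal item pricing for one unit-demand buyer with independent values. Chen, Diakonikolas, Paparas, Sun and Yannakakis proved the problem weakly NP-hard, and Bowers, Garbea, Pountourakis and Taggart later gave a PTAS. We improve both results. The problem is strongly NP-hard and has no FPTAS unless P = NP. This holds when all supports have size three, and also when all distributions are identical. For arbitrary finite supports, we compute a $(1-\varepsilon)$-approximation in time $(1/\varepsilon)^{O(1/\varepsilon)}$ times a fixed polynomial in the input length.

## 1. Introduction

A seller offers $n$ items to one buyer. The buyer's values $v_1,\dots,v_n\ge0$ are independent. Each has a finite support, listed in the input with rational values and probabilities. Let $L$ be the input length.

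Given prices $p\in\mathbb R_{\ge0}^n$, the buyer purchases an item maximizing $v_i-p_i$, provided the maximum is nonnegative. Ties go to the highest price. Let $\mathrm{Rev}(p)$ be the expected payment, and let $\mathrm{OPT}=\sup_p\mathrm{Rev}(p)$.

### Previous results

**Hardness.** Chen et al. [1] gave a polynomial-time algorithm for supports of size two. They proved the decision problem NP-complete for supports of size three, and for identical distributions. Their reductions start from Partition and from a knapsack problem, and produce exponentially small revenue gaps. As they point out, their results do not preclude an FPTAS. To my knowledge, these have remained the best hardness results in this model.

**Algorithms.** Constant-factor approximations appear in [4, 5, 6]. Cai and Daskalakis [3] gave an additive PTAS for values in $[0,1]$, and multiplicative schemes under distributional assumptions. The best general result is the multiplicative PTAS of Bowers et al. [2]. The degree of its polynomial running time grows with $1/\varepsilon$.

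### New results

**Theorem 1.** Consider either of the following classes of instances:

- (a) every distribution has support size at most three;
- (b) all distributions are identical.

For each class, the following promise problem is NP-hard. We are given an instance with $\mathrm{OPT}\le1$, an integer $Q$ **in unary**, and a threshold $t\in[0,1]$. All values are integers in $[0,Q]$, and $t$ and all probabilities are multiples of $1/Q$. We must distinguish
$$\mathrm{OPT}\ge t+1/Q\qquad\text{from}\qquad \mathrm{OPT}\le t-1/Q .$$
In case (b) the reduction is from Clique, and the number of items equals the clique size.

**Theorem 2.** For every instance and every rational $\varepsilon\in(0,1/2]$, a deterministic algorithm finds prices with revenue at least $(1-\varepsilon)\mathrm{OPT}$ in time
$$(1/\varepsilon)^{O(1/\varepsilon)}\,L^{O(1)} .$$
The implied constants are absolute.

Theorem 1 has the following consequences for both classes.

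1. The decision problem is **strongly NP-complete**. Support size three is the smallest possible unless P = NP, by [1].
2. There is **no FPTAS** unless P = NP, because running one with $\varepsilon=1/Q$ would solve the promise problem. Dividing all values by $Q$ likewise excludes an additive FPTAS for values in $[0,1]$.
3. Under the Exponential Time Hypothesis (ETH), there is a $c>0$ such that no approximation scheme runs in time $2^{O(\varepsilon^{-c})}L^{O(1)}$. Indeed, 3-SAT on $N$ variables reduces to the promise problem with $Q\le N^C$ for a constant $C$, and any $c<1/C$ works. So Theorem 2 must depend exponentially on some power of $1/\varepsilon$.

Case (b) also transfers the parameterized lower bounds for Clique [9, 10]. Exact pricing of identically distributed items is W[1]-hard in $n$, and under ETH it has no $f(n)L^{o(n)}$-time algorithm for any computable $f$.

### Tools and credit

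We use the following facts from [1] (Lemmas 2.1–2.3, Corollary 3.1, and Theorem 1 with its proof).

- OPT does not depend on how ties between items are broken. Under our rule it is attained, by prices no larger than the largest value.
- If all values are integers, these optimal prices can be taken to be integers.
- $\mathrm{Rev}(p)$ is computable in polynomial time, and the decision problem is in NP.

The idea of making positive values rare, so that revenue is nearly quadratic, is from [1]. Section 2 states a general version of it. The constructions in Sections 3 and 4 are new.

Dynamic programming over rounded descriptions of the buyer's outcome appears in [2, 3], and guessing a partition of the utility axis appears in [2]. Relating revenue to the change in utility under scaled prices is a known technique; see [7]. We combine this relation with a second-order integration rule and a balanced-tree dynamic program to remove $\varepsilon$ from the exponent of $L$.

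Notation introduced in Sections 3, 4 and 5 is local to its section. All $O(\cdot)$ constants are absolute.

## 2. From pairwise interactions to pricing

A *template of size $H$* has $n\le H$ items. Item $i$ comes with:

- a nonnegative rational measure $\nu_i$ on $\{1,\dots,H\}$, of total mass at most $H$;
- a nonempty set $P_i\subseteq\{1,\dots,H\}$ of *candidate prices*;
- rational numbers $\lambda_i(p)\in[-H,H]$ for $p\in P_i$.

We require that, for some number $R_i$:

- **(T1)** $\nu_i(p)\ge1$ and $p\,\nu_i[p,\infty)=R_i$ for every $p\in P_i$;
- **(T2)** $p\,\nu_i[p,\infty)\le R_i-1$ for every other integer $p\ge0$.

Consider two items with prices $p,p'$ and values $v\ge p$, $v'\ge p'$. Their *rejected price* is the price of the item with smaller utility, or $\min(p,p')$ if the utilities are equal. Define
$$K_{ij}(p,p')=\sum_{v\ge p,\ v'\ge p'}\nu_i(v)\,\nu_j(v')\cdot(\text{rejected price}).$$
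For $p\in\prod_iP_i$ put
$$E(p)=\sum_{i<j}K_{ij}(p_i,p_j)-\sum_i\lambda_i(p_i),$$
and let $E^*$ be the minimum of $E$.

**Lemma 3.** Let $H$ exceed a suitable absolute constant, and put $\delta=H^{-10}$. From a template of size $H$ one can compute, in time polynomial in $H$ and the template's length, an $n$-item instance with $\mathrm{OPT}\le1$ and
$$\Big|\mathrm{OPT}-\Big(\delta\sum_iR_i-\delta^2E^*\Big)\Big|\le\delta^2/4 .$$
The support of $v_i$ lies in $\{0\}\cup\operatorname{supp}\nu_i$, and all probabilities are multiples of $\delta^3$. Items with identical template data get identical distributions.

*Proof.* Let $\pi_i$ be the signed measure on $P_i$ with $\pi_i[p,\infty)=\lambda_i(p)/p$ for all $p\in P_i$. In absolute value, its tail sums are at most $H$ and its atoms are at most $2H$.

For $s\ge1$, let $\Pr[v_i=s]$ be $\delta\nu_i(s)+\delta^2\pi_i(s)$, rounded down to a multiple of $\delta^3$. These numbers are nonnegative by (T1), and they sum to at most $2\delta H$. Put the remaining probability at $0$. Then $\mathrm{OPT}\le nH\cdot2\delta H\le1$.

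It suffices to consider integer prices in $[0,H]$. For such a price $p$,
$$p\Pr[v_i\ge p]=\delta\,p\,\nu_i[p,\infty)+\delta^2p\,\pi_i[p,\infty)+O(H^2\delta^3).\tag{1}$$
If some $p_i\notin P_i$, then (T1), (T2) and (1) give
$$\mathrm{Rev}(p)\le\sum_ip_i\Pr[v_i\ge p_i]\le\delta\sum_iR_i-\delta+O(H^3\delta^2).\tag{2}$$

Now let $p\in\prod_iP_i$, and let $S=\{i:v_i\ge p_i\}$. Order $S$ by the buyer's preference. Its $r$-th item is rejected in exactly $r-1$ pairs. Hence
$$\sum_{i\in S}p_i-\sum_{\{i,j\}\subseteq S}(\text{rejected price of }i,j)$$
differs from the payment by at most $H\sum_{r=3}^{|S|}(r-2)\le H\binom{|S|}3$. The expectation of this error is at most $H(2\delta H^2)^3=O(H^7\delta^3)$.

On the positive integers, the law of $v_i$ is within $3H^2\delta^2$ of $\delta\nu_i$ in $\ell_1$. So the expected contribution of a pair $\{i,j\}$ to the second sum is $\delta^2K_{ij}(p_i,p_j)+O(H^4\delta^3)$. With (1), this gives
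$$\mathrm{Rev}(p)=\delta\sum_iR_i-\delta^2E(p)+O(H^7\delta^3).\tag{3}$$
The error in (3) is $O(\delta^2/H^3)$. Since $|E(p)|=O(H^5)$ and $\delta=H^{10}\delta^2$, the value (3) exceeds the bound (2) for large $H$. The lemma follows. ∎

To prove Theorem 1, it now suffices to reduce an NP-hard problem to a template of polynomial size, together with a polynomially bounded rational $e$, such that
$$E^*\le e-1\ \text{ on yes-instances},\qquad E^*\ge e+1\ \text{ on no-instances}.\tag{4}$$
Indeed, enlarge $H$ so that $|e|\le H$, and apply Lemma 3. Take $Q=\delta^{-3}$, and let $t$ be $\delta\sum_iR_i-\delta^2e$ rounded to the nearest multiple of $1/Q$.

## 3. Support size three: proof of Theorem 1(a)

We are given positive integers $c_1,\dots,c_N,m,B$ in unary, with $\sum_kc_k=mB$. We must decide whether the $c_k$ can be split into $m$ groups, each of sum $B$. This problem contains 3-Partition, so it is NP-hard [8].

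There will be one item for each pair (number, group). Giving that item its low price will mean assigning the number to the group.

### The template

Put
$$W=m\sum_kc_k,\qquad g=8NW^2,\qquad A=(gmW)^2,\qquad T=64A^2W^2 .$$
There is one item $i=(k,l)$ for each *row* $k\in[N]$ and *column* $l\in[m]$. Set
$$w_i=c_k,\qquad a_i=A+k,\qquad b_i=A+T+gl,\qquad t_i=b_i-a_i .$$
Then $a_i\le2A<T\le t_i\le T+gm$ and $T<b_i\le2T$. Let
$$P_i=\{a_i,b_i\},\qquad \nu_i(a_i)=w_it_i/a_i,\qquad \nu_i(b_i)=w_i ,$$
with no other mass. Both atoms have mass at least $1$, and both candidate prices give $p\,\nu_i[p,\infty)=w_ib_i$. So (T1) and (T2) hold with $R_i=w_ib_i$. The resulting supports lie in $\{0,a_i,b_i\}$.

Write $x_i=1$ if $p_i=a_i$, and $x_i=0$ if $p_i=b_i$. Every $a_i$ is below every $b_j$, so the definition of $K_{ij}$ gives the following values.

| $(x_i,x_j)$ | $K_{ij}/(w_iw_j)$ |
|---|---|
| $(0,0)$ | $\min(b_i,b_j)$ |
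| $(1,0)$ | $t_i+b_j$ |
| $(0,1)$ | $t_j+b_i$ |
| $(1,1)$ | $t_it_j/\max(a_i,a_j)+t_i+t_j+\alpha_{ij}$ |

Here $\alpha_{ij}=\alpha_{ji}\in\{a_i,a_j\}$ is the rejected price at prices $(a_i,a_j)$ and values $(b_i,b_j)$. The coefficient of $x_ix_j$ in $K_{ij}$ is therefore $w_iw_jJ_{ij}$, where
$$J_{ij}=\frac{t_it_j}{\max(a_i,a_j)}-\max(b_i,b_j)+\alpha_{ij}.\tag{5}$$
Define $J_{ii}$ by the same formula, with $\alpha_{ii}=a_i$. Put
$$y_i=w_i(x_i-1/m),\qquad\Phi(x)=\sum_{i,j}J_{ij}y_iy_j .$$

On $\{0,1\}^n$, the functions $\sum_{i<j}K_{ij}$ and $\Phi/2$ have the same coefficient of each $x_ix_j$ with $i\ne j$. Their difference is thus an affine function $e_0+\sum_ie_ix_i$. Its coefficients are polynomially bounded and computable in polynomial time. Choose $\lambda_i(a_i)=e_i$ and $\lambda_i(b_i)=0$. This completes a template of polynomial size with
$$E=e_0+\Phi/2 .$$

### Analysis

We have $\sum_i|y_i|\le W$. The row and column sums of $y$ are the integers
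$$c_k\Big(\sum_lx_{kl}-1\Big)\qquad\text{and}\qquad\sum_kc_kx_{kl}-B .$$
They all vanish exactly when $x$ describes a valid splitting.

Write $\Phi=\Phi_1+\Phi_2+\Phi_3$ according to the three terms of (5). Let $\gamma_k=\frac1{A+k}-\frac1{A+k+1}$ for $k<N$, and let $\gamma_N=\frac1{A+N}$. Then $\gamma_k\ge1/(4A^2)$ and $\sum_k\gamma_k\le1/A$. Comparing coefficients of $y_iy_j$ gives
$$\Phi_1=\sum_{k=1}^N\gamma_k\Big(\sum_{i\text{ in rows}\,\le k}t_iy_i\Big)^2,$$
$$\Phi_2=-(A+T+gm)\Big(\sum_iy_i\Big)^2+g\sum_{l=1}^{m-1}\Big(\sum_{i\text{ in columns}\,\le l}y_i\Big)^2 .$$
Since $|\alpha_{ij}-A|\le N$, we also have
$$\Big|\Phi_3-A\Big(\sum_iy_i\Big)^2\Big|\le NW^2=g/8 .$$

**Case 1: some row sum is nonzero.** Let $k$ be the first such row. The $k$-th inner sum in $\Phi_1$ has absolute value at least $T-gmW\ge T/2$. Hence $\Phi_1\ge T^2/(16A^2)=4TW^2$, and
$$\Phi\ge4TW^2-2TW^2-g/8\ge g .$$

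**Case 2: all row sums vanish.** Then $\sum_iy_i=0$, so $|\Phi_3|\le g/8$. Every inner sum in $\Phi_1$ has absolute value at most $gmW$, so $0\le\Phi_1\le1$.

If all column sums also vanish, then $\Phi_2=0$ and $\Phi\le1+g/8\le g/4$. Otherwise, the first nonzero column sum occurs before column $m$, because the total is zero. Then $\Phi_2\ge g$, and $\Phi\ge3g/4$.

So $E^*\le e_0+g/8$ on yes-instances, and $E^*\ge e_0+3g/8$ on no-instances. Since $g\ge8$, (4) holds with $e=e_0+g/4$. ∎

## 4. Identical distributions: proof of Theorem 1(b)

We are given a graph on $[m]$ with adjacency matrix $(A_{ij})$, where $A_{ii}=0$. We must decide whether it has a clique of size $n$, where $2\le n\le m$. By adding isolated vertices, we may assume that $m$ exceeds any fixed constant.

All $n$ items get the same template data, with one candidate price per vertex. We first choose a base measure under which the interaction between two candidate prices nearly cancels. We then add small patterns, each visible at just one price difference, to encode the edges.

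### Candidate prices

Put
$$h=m^{12},\qquad M=12hm^3,\qquad V=12Mhm^2=M^2/m,\qquad \Gamma=h^3(h-1)/2 .$$
For each vertex $i$, let $s_i=4h(i+2mi^2)\le M$. Its candidate price is $z_i=V-s_i$.

The differences $\Delta_{ij}=|s_i-s_j|$, for $i\ne j$, are multiples of $4h$ in $[4h,M]$. They are distinct for distinct unordered pairs, by the usual Sidon-set argument. Namely, for $i<j$,
$$\Delta_{ij}/(4h)=(j-i)+2m(j-i)(j+i).$$
Reducing modulo $2m$ determines $j-i$, and then the expression determines $j+i$.

### The measure

Define $f_0$ on the integers to be $1$ on $[V,4V/3)$, to be $1/4$ on $[4V/3,4V)$, and to be $0$ elsewhere. Then
$$\sum_yf_0(y)=V,\qquad\sum_yf_0(y)^2=V/2,\qquad p\sum_{y\ge p}f_0(y)\le V^2\ \text{ for integers }p\ge V.\tag{6}$$
The last claim holds because its left side is $p(2V-p)$ on the first interval and $p(4V-p)/4$ on the second.

Let the *dipole* $d$ be $+1$ on $[0,h)$, $-1$ on $[h,2h)$, and $0$ elsewhere. For each edge $\{i,j\}$, with $D=\Delta_{ij}$, form the pattern
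$$y\mapsto d(y)+\frac hD\,d(y-D-h).$$
Its two dipoles have disjoint supports, both contained in $[0,2M)$.

Take $h$ copies of each edge's pattern and number them $u=1,2,\dots$. Translate the $u$-th copy by $V+4Mu$. There are at most $hm^2/2$ copies, so they all lie in $[V+M,\,4V/3-M)$. Distinct copies are more than $M$ apart.

Let $\psi$ be the sum of the translated copies, and put $f=f_0+\psi$. Then $0\le f\le2$ and $\sum_yf(y)=V$. Every tail sum of a dipole is nonpositive, so $f$ also satisfies the tail bound in (6).

Put $R=V^2+1$. Let $\nu$ equal $f$ on $[V,\infty)$. Below $V$, give it atoms only at $z_1>\dots>z_m$, chosen so that $\nu[z_i,\infty)=R/z_i$. We record that
$$\tau_i:=\nu[z_i,V)=\frac R{z_i}-V=s_i+\frac{s_i^2+1}{V-s_i}.$$
In particular,
$$1\le\tau_i=O(M),\qquad V\tau_i=Vs_i+O(M^2).\tag{7}$$

Condition (T1) holds because $\nu(z_1)=\tau_1\ge1$ and $\nu(z_i)=R/z_i-R/z_{i-1}\ge1$ for $i>1$.

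For (T2), an integer $p>z_1$ satisfies $p\,\nu[p,\infty)\le V^2=R-1$. If $p<z_1$ is not a candidate, let $z$ be the next candidate above it. Then $p\,\nu[p,\infty)=pR/z\le R-R/z\le R-1$.

### Counting close pairs

Define
$$C(\Delta)=\sum_{|y-y'|<\Delta}f(y)f(y'),$$
where the sum is over ordered pairs of integers.

**Claim.** For $i\ne j$ and $\Delta=\Delta_{ij}$,
$$C(\Delta)=V\Delta-\frac{2\Gamma A_{ij}}\Delta+O(M^2).\tag{8}$$

*Proof.* Expand $f=f_0+\psi$.

For all but $O(M)$ integers $y$, the function $f_0$ is constant on the window $|y'-y|<\Delta$. By (6) and $V\le M^2$, the $f_0f_0$ term is
$$(2\Delta-1)V/2+O(M^2)=V\Delta+O(M^2).$$

We have $f_0=1$ within distance $M$ of the support of $\psi$. So each mixed term equals $(2\Delta-1)\sum_y\psi(y)=0$.

In the $\psi\psi$ term, distinct copies do not interact. A dipole paired with itself contributes $0$, because $\Delta\ge2h$ and $\sum_yd(y)=0$.

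It remains to consider the two dipoles of one copy, with parameter $D$. Before translation, their points are $y$ and $D+h+y'$, with $y,y'\in[0,2h)$. The distance between these points lies in $(D-h,D+3h)$. There are three cases.

- If $\Delta\le D-4h$, no pair is counted.
- If $\Delta\ge D+4h$, all pairs are counted, and they sum to $0$.
- If $\Delta=D$, a pair is counted exactly when $y>y'+h$. There are $h(h-1)/2$ such pairs, each with product $-h/D$. Counting both orders gives $-h^2(h-1)/D$.

The last case occurs for exactly $hA_{ij}$ copies. This proves (8). ∎

### The interaction between two prices

Write $K$ for the common function $K_{ij}$ of Section 2. Let $p=z_i<p'=z_j$, and let $\Delta=p'-p=s_i-s_j$.

The pairs $(v,v')$ with $v\ge p$ and $v'\ge p'$ have total mass
$$R^2/(pp')=(V+\tau_i)(V+\tau_j).$$
Their rejected price is $p'$ when $v'-v<\Delta$, and is $p$ otherwise. Let $w$ be the mass of the pairs of the first kind. Then
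$$K(p,p')=\frac{R^2}{p'}+\Delta w=\frac{R^2}{2p}+\frac{R^2}{2p'}+\frac\Delta2\Big(2w-(V+\tau_i)(V+\tau_j)\Big).$$

We split $w$ into three parts.

- Pairs with $v,v'\ge V$ contribute $(V^2+C(\Delta))/2$, by symmetry.
- Pairs with $v\ge V>v'$ contribute $V\tau_j$.
- Pairs with $v<V$ must have $v'<V+M$. They contribute at most $\tau_i(\tau_j+2M)=O(M^2)$.

By (7) and (8),
$$2w-(V+\tau_i)(V+\tau_j)=C(\Delta)-V(\tau_i-\tau_j)+O(M^2)=-\frac{2\Gamma A_{ij}}\Delta+O(M^2).$$
Therefore
$$K(z_i,z_j)=\frac{R^2}{2z_i}+\frac{R^2}{2z_j}-\Gamma A_{ij}+O(M^3).\tag{9}$$
Equation (9) also holds for $i=j$, since $K(z_i,z_i)=R^2/z_i$.

Choose $\lambda(z)=(n-1)R^2/(2z)$. This completes a template of size polynomial in $m$. For any vertices $i_1,\dots,i_n$, not necessarily distinct, (9) gives
$$E(z_{i_1},\dots,z_{i_n})=-\Gamma\sum_{a<b}A_{i_ai_b}+O(m^2M^3).$$
The error is $O(h^3m^{11})=O(\Gamma/m)$, which is at most $\Gamma/4$ for large $m$.

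The sum equals $\binom n2$ if the vertices are distinct and form a clique. Otherwise it is at most $\binom n2-1$. So (4) holds with $e=-\Gamma\big(\binom n2-\frac12\big)$. ∎

## 5. The approximation scheme: proof of Theorem 2

It suffices to achieve revenue $(1-O(\varepsilon))\mathrm{OPT}$ when $1/\varepsilon\ge4$ is a power of two.

Let $F_i(u)=\Pr[v_i\le u]$. The best revenue from one common price is
$$\beta=\max_u\,u\Pr[\max_iv_i\ge u].$$
The maximum is attained at a support point, so $\beta$ is easy to compute. If $\beta=0$, all values are zero. Otherwise, rescale the values so that $\beta=1$. Then
$$\mathrm{OPT}\ge1,\qquad\prod_iF_i(u)\ge1-1/u\quad\text{for all }u>0.\tag{10}$$

### 5.1 Replacing revenue by a difference of utilities

Let $U(p)=\mathbb E\max\big(0,\max_i(v_i-p_i)\big)$ be the buyer's expected utility. For $0<t<1$,
$$t\,\mathrm{Rev}(p)\le U((1-t)p)-U(p)\le\frac t{1-t}\mathrm{Rev}((1-t)p).\tag{11}$$
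The first inequality holds because a buyer facing $(1-t)p$ can keep her choice at $p$. The second holds because a buyer facing $p$ can keep her choice at $(1-t)p$.

Write $p^-=(1-\varepsilon)p$, and define
$$G(p)=U(p^-)-U(p).$$

Let $P$ consist of the numbers $\varepsilon^2(1+\varepsilon^2)^j$, $j\ge0$, up to and including the first one that exceeds every value. Its size and bit length are polynomial in $L/\varepsilon$.

Round an optimal vector $p^\circ$ up to a vector $\hat p\in P^n$. Coordinatewise, $p^\circ\le\hat p\le(1+\varepsilon^2)p^\circ+\varepsilon^2$, and hence $\hat p^-\le(1-\varepsilon+\varepsilon^2)p^\circ+\varepsilon^2$.

The function $U$ is nonincreasing, and it falls by at most $c$ when all prices rise by $c$. So (10) and (11) give
$$G(\hat p)\ge(\varepsilon-\varepsilon^2)\mathrm{OPT}-\varepsilon^2\ge\varepsilon(1-2\varepsilon)\mathrm{OPT}.$$

We will find $q\in P^n$ with
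$$G(q)\ge(1-\varepsilon)G(\hat p)-O(\varepsilon^2).\tag{12}$$
This suffices, because (11) and $\mathrm{OPT}\ge1$ then give
$$\mathrm{Rev}(q^-)\ge\frac{1-\varepsilon}\varepsilon\,G(q)\ge(1-O(\varepsilon))\mathrm{OPT}.$$

### 5.2 Large utilities contribute almost additively

The distribution function of the buyer's utility is $D_p(u)=\prod_iF_i(p_i+u)$, for $u\ge0$. Thus
$$G(p)=\int_0^\infty\big(D_p(u)-D_{p^-}(u)\big)\,du=G_0(p)+G_1(p),$$
where $G_0$ integrates over $[0,1/\varepsilon]$ and $G_1$ over the rest. Both parts are nonnegative.

Define $\tau(p)=\sum_i\tau_i(p_i)$, where
$$\tau_i(x)=\int_{1/\varepsilon}^\infty\big(F_i(x+u)-F_i((1-\varepsilon)x+u)\big)\,du .$$
Expand $D_p(u)-D_{p^-}(u)$ by changing one factor at a time. The $i$-th term is $F_i(p_i+u)-F_i(p_i^-+u)$, multiplied by a product of the other distribution functions at arguments at least $u$. For $u\ge1/\varepsilon$, this product lies in $[1-\varepsilon,1]$ by (10). Hence
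$$(1-\varepsilon)\tau(p)\le G_1(p)\le\tau(p).\tag{13}$$

### 5.3 Small utilities are described by $O(1/\varepsilon)$ products

A *grid partition* is a partition of $[0,1/\varepsilon]$ into intervals whose endpoints are multiples of $\varepsilon^3$. For an interval $J$ and a price vector $r$, define
$$\bar D_r(J)=\prod_i\Big(\frac1{|J|}\int_JF_i(r_i+u)\,du\Big).$$
Given a grid partition, the *signature* of $p$ lists $D_r(s)$ for every endpoint $s$ and $\bar D_r(J)$ for every interval $J$, for both $r=p$ and $r=p^-$. Each entry has the form $\prod_i\varphi_i(p_i)$, with factors in $[0,1]$.

**Lemma 4.** There is a grid partition with $O(1/\varepsilon)$ intervals that has the following property. If the signatures of $q$ and $\hat p$ agree entrywise to within $\varepsilon^3$, then $|G_0(q)-G_0(\hat p)|=O(\varepsilon^2)$.

*Proof.* **Step 1: an integration rule.** We claim that, for every price vector $r$ and interval $J=[s,t]$,
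$$\Big|\frac1{|J|}\int_JD_r-\bar D_r(J)\Big|\le8\Big(\sqrt{D_r(t)}-\sqrt{D_r(s)}\Big)^2.\tag{14}$$
Put $a=D_r(s)$ and $b=D_r(t)$. Both quantities on the left lie in $[a,b]$, so we may assume $b>0$. It suffices to bound their difference by $2(b-a)^2/b$, which is at most $8(\sqrt b-\sqrt a)^2$. If $a<b/2$, the trivial bound $b-a$ does this.

Suppose $a\ge b/2$. For $u\in J$, put $y_i(u)=1-F_i(r_i+u)/F_i(r_i+t)\in[0,1)$. Then
$$\sum_iy_i(u)\le-\sum_i\ln(1-y_i(u))\le\ln(b/a)\le\frac{2(b-a)}b=:Y .$$
Apply the inequalities
$$1-\sum_iy_i\le\prod_i(1-y_i)\le1-\sum_iy_i+\tfrac12\Big(\sum_iy_i\Big)^2$$
both to the $y_i(u)$ and to their averages $\bar y_i$ over $J$. Each quantity on the left of (14) then exceeds $b(1-\sum_i\bar y_i)$ by an amount in $[0,bY^2/2]$. Since $bY^2/2=2(b-a)^2/b$, this proves (14).

**Step 2: the partition.** Let
$$g(u)=\tfrac12\Big(\sqrt{D_{\hat p}(u)}+\sqrt{D_{\hat p^-}(u)}\Big).$$
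This function is nondecreasing, takes values in $[0,1]$, and satisfies $g(u)\ge1-1/u$ by (10).

Let $\omega(J)$ be the increase of $g$ across $J$. Call $J$ *good* if $|J|\,\omega(J)^2\le\varepsilon^3$. Every interval of length $\varepsilon^3$ is good.

Divide $[0,1/\varepsilon]$ into the blocks $[0,1]$ and $[2^k,2^{k+1}]$, for $0\le k<\log_2(1/\varepsilon)$. Cut each block greedily, from left to right, into longest possible good intervals with grid endpoints. The union of two consecutive pieces of a block is not good.

If a block $I$ has $N$ pieces, pairing them gives $\lfloor N/2\rfloor$ nonoverlapping intervals $J'$ that are not good. By Hölder's inequality,
$$\lfloor N/2\rfloor\,\varepsilon\le\sum_{J'}|J'|^{1/3}\omega(J')^{2/3}\le|I|^{1/3}\omega(I)^{2/3}.$$
The right side is at most $1$ for $I=[0,1]$. For $I=[2^k,2^{k+1}]$ it is at most $2^{-k/3}$, because $\omega(I)\le2^{-k}$.

Summing over blocks, the partition has $O(1/\varepsilon)$ intervals. All are good, so
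$$\sum_J|J|\,\omega(J)^2=O(\varepsilon^2).$$

**Step 3: comparison.** For $r\in\{\hat p,\hat p^-\}$, the increase of $\sqrt{D_r}$ across $J$ is at most $2\omega(J)$. For $r\in\{q,q^-\}$ it is at most $2\omega(J)+2\varepsilon^{3/2}$, because the signatures are close and $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$.

For each of these four vectors, (14) therefore gives
$$\Big|\int_0^{1/\varepsilon}D_r-\sum_J|J|\,\bar D_r(J)\Big|\le64\sum_J|J|\big(\omega(J)^2+\varepsilon^3\big)=O(\varepsilon^2).$$
Finally, the sums $\sum_J|J|\bar D_r(J)$ for $r=q$ and $r=\hat p$ differ by at most $\varepsilon^3/\varepsilon=\varepsilon^2$. The same holds for $q^-$ and $\hat p^-$. ∎

### 5.4 Covering all signatures

The next lemma applies the standard trimming technique on a balanced tree. Relative rounding errors then accumulate only with the depth of the tree.

**Lemma 5.** Suppose we are given a finite set $P$, a rational $\xi\in(0,1/2]$, and tables of rational-valued functions $\varphi_{i,c}:P\to[0,1]$ and $\tau_i:P\to\mathbb Q$, for $i\in[n]$ and $c\in[d]$. In time $(d/\xi)^{O(d)}$ times a fixed polynomial in the input length, one can compute a list $\mathcal L\subseteq P^n$ with the following property. For every $p\in P^n$, some $q\in\mathcal L$ satisfies
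$$\sum_i\tau_i(q_i)\ge\sum_i\tau_i(p_i)\qquad\text{and}\qquad\Big|\prod_i\varphi_{i,c}(q_i)-\prod_i\varphi_{i,c}(p_i)\Big|\le\xi\ \text{ for all }c .$$

*Proof.* Place the items at the leaves of a balanced binary tree. It has at most $\ell=\lceil\log_2n\rceil+1$ levels and fewer than $2n$ nodes.

A pricing of a set $I$ of items has *score* $\sum_{i\in I}\tau_i(p_i)$ and *coordinates* $x_c=1-\prod_{i\in I}\varphi_{i,c}(p_i)$. When disjoint sets are merged, scores add, and coordinates combine by
$$x\oplus x'=x+x'-xx' .$$

Put $\rho=\xi/(2\ell)$ and $\eta=\xi/(4n)$. Cut $[0,1]$ into *buckets* at the points $\eta(1+\rho)^j$, $j\ge0$. The number of buckets is $b=(\ell/\xi)^{O(1)}$.

**Algorithm.** Process the tree from the leaves upward. At a leaf, consider all prices in $P$. At an internal node, consider all combinations of pricings retained at its two children. In both cases, for each $d$-tuple of buckets that occurs, retain one pricing of largest score. Let $\mathcal L$ be the list retained at the root.

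**Correctness.** For $x,y\in[0,1]$, write $x\sim_{k,s}y$ if
$$x\ge(1-\rho)^ky-s\eta\qquad\text{and}\qquad y\ge(1-\rho)^kx-s\eta .$$
This relation has three properties.

- Numbers in the same bucket satisfy $x\sim_{1,1}y$.
- If $x\sim_{k,s}y$ and $y\sim_{k',s'}z$, then $x\sim_{k+k',\,s+s'}z$.
- If $x\sim_{k,s}y$ and $x'\sim_{k,s'}y'$, then $x\oplus x'\sim_{k,\,s+s'}y\oplus y'$.

The first two are immediate. For the third, note that $\oplus$ is nondecreasing and 1-Lipschitz in each argument. Also, $(\alpha y)\oplus(\alpha y')\ge\alpha(y\oplus y')$ for $\alpha\in[0,1]$.

Consider a subtree with at most $k$ levels and $s$ nodes. We claim that every pricing of its items has a retained representative whose score is at least as large and whose coordinates are $\sim_{k,s}$-close.

At a leaf this is the first property. At an internal node, combine the representatives supplied by induction at the two children. By the third property, the combination is $\sim_{k-1,\,s-1}$-close. Passing to the pricing retained for its bucket tuple does not lower the score, and gives $\sim_{k,s}$.

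At the root, each coordinate error is therefore at most $\ell\rho+2n\eta=\xi$.

**Running time.** Each internal node examines at most $b^{2d}$ combinations. Scores and coordinates can be kept exactly, since each is obtained from a sum or product of at most $n$ table entries.

For an absolute integer constant $C$, we have $b^{2d}\le(\ell/\xi)^{Cd}$. Moreover,
$$\ell^{Cd}\le(Cd)!\,\exp(\ell)\le(Cd)^{Cd}\cdot O(n^2).$$
This gives the stated bound. ∎

### 5.5 The algorithm

Enumerate all grid partitions with at most $C'/\varepsilon$ intervals, where $C'$ is the absolute constant from Lemma 4. The grid has $\varepsilon^{-4}+1$ points, so there are $(1/\varepsilon)^{O(1/\varepsilon)}$ such partitions.

For each partition, apply Lemma 5 with $\xi=\varepsilon^3$, the $d=O(1/\varepsilon)$ signature entries, and the functions $\tau_i$ of Section 5.2. Among all vectors in all the lists, choose $q$ maximizing $G$. Output the prices $q^-$.

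The table entries and $G$ are values or integrals of explicit rational step functions. So they are exactly computable in time polynomial in $L/\varepsilon$. The total running time is $(1/\varepsilon)^{O(1/\varepsilon)}L^{O(1)}$.

For the partition of Lemma 4, the list contains a vector $q'$ with $\tau(q')\ge\tau(\hat p)$ whose signature is within $\varepsilon^3$ of that of $\hat p$. By Lemma 4 and (13),
$$G(q)\ge G(q')\ge G_0(\hat p)-O(\varepsilon^2)+(1-\varepsilon)\tau(\hat p)\ge(1-\varepsilon)G(\hat p)-O(\varepsilon^2).$$
This is (12), and Theorem 2 follows. ∎

Inequality (11) holds under every tie-breaking rule. So the output prices meet the guarantee however the buyer breaks ties.

## 6. Remaining questions

Under ETH, the best dependence on $\varepsilon$ lies between $2^{(1/\varepsilon)^{\Omega(1)}}$ and $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$. We have not determined the correct power of $1/\varepsilon$.

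The distribution in Theorem 1(b) has polynomially large support. We do not settle the conjecture in [1] that identical distributions of constant support size can be priced optimally in polynomial time.
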